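# Integral relaxation times of magnetic particles with error bounds independent of the damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit two-sided bounds are derived for the lowest eigenvalue $\Lambda_1$ of the Fokker-Planck equation for a classical spin in an arbitrary double-well potential. They contain only the correlation time $\tau$ of the well populations and an intrawell time $\tau_w$ that does not depend on the damping. The inequality $|\Lambda_1^{-1}-\tau|\le4\tau_w$ holds for all temperatures, fields and dampings. A sequence of integral relaxation times $\tau^{(k)}$ gives $\Lambda_1^{-1}$ with relative error of order $(\tau_w/\tau)^k$. Garanin's integral relaxation time for populations (IRT-$N$) is proved to approach $\Lambda_1^{-1}$ uniformly in the damping, without axial symmetry and also for strong bias. For the unbiased uniaxial particle with barrier $\sigma\gg1$, the error of the IRT-$N$ is at least of order $\ln\sigma/\sigma$ Néel times, whereas that of $\tau^{(2)}$ is exponentially small.

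---

A magnetic particle with two energy minima forgets its orientation at a rate which is exponentially small at low temperatures. Since the work of Kramers [1] and Brown [2], this rate has been obtained from the Fokker-Planck equation (FPE), either asymptotically or as its lowest nonzero eigenvalue $\Lambda_1$ (see ref. [3] for a review). A simpler quantity is the integral relaxation time (IRT) of the magnetization [4,5], which requires only a low-frequency expansion. In a sufficiently strong bias field, however, it differs from $\Lambda_1^{-1}$ by an exponentially large factor [6], because the shallow well is depleted [7].

Garanin [8] removed this defect by considering the response of the well populations. He expressed the resulting time, the IRT-$N$, by a quadrature for axial symmetry and found that it agrees with tabulated values of $\Lambda_1^{-1}$ for high barriers. No estimate of its error was given. The case without axial symmetry, where the rate depends on the damping through several crossovers [9], was proposed as an application.

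The population correlation function and its moments have long been used in chemical kinetics [10,11]. For a self-adjoint Fokker-Planck operator, such moments bound the eigenvalue through inequalities of the Temple-Kato type [12]. For reversible Markov chains, explicit errors in terms of the ratio of the intrawell time to the escape time were obtained by Aldous and Brown [13] and by Bianchi and Gaudillière [14]. These methods do not cover a precessing spin, whose operator is not self-adjoint and has an antisymmetric part that diverges at low damping. For non-reversible diffusions, Le Peutrec and Michel [15] proved the low-temperature asymptotic formula for $\Lambda_1$ with relative error $O(T^{1/2})$. They keep the non-gradient drift fixed, which here means fixed damping.

The aim of this Letter is to obtain bounds on $\Lambda_1$ which hold at finite temperature and in which the strength of the precession does not appear. They prove the claim of ref. [8] in general and lead to an IRT that is exponentially more accurate. The key observation is that the memory function of the populations has a positive real part in a half-plane whose position does not depend on the damping. Harnack's inequality then takes the place of the missing variational principle.

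Let us consider a particle with magnetization direction ${\bf n}$ and a smooth reduced energy $v({\bf n})$. Time is measured in units of $2\tau_N$, where $\tau_N$ is the Néel time. With $f=f_0(1+q)$ and $f_0=e^{-v}/Z$, Brown's FPE reads

$$
\partial_tq=-Lq,\qquad L=-\nabla^2+\nabla v\cdot\nabla+a^{-1}({\bf n}\times\nabla v)\cdot\nabla ,\tag{1}
$$

where $a>0$ is the damping constant. The sense of the precession will not matter. The scalar product is $\langle g,g'\rangle=\int f_0\,\bar g g'\,d\Omega$. The field $f_0\,{\bf n}\times\nabla v$ has no divergence, so the precession term is antisymmetric and

$$
{\rm Re}\langle g,Lg\rangle={\rm Re}\langle g,L^\dagger g\rangle={\cal E}(g)\equiv\int f_0|\nabla g|^2d\Omega .\tag{2}
$$

The operator $L$ is considered on functions with zero equilibrium mean. There its spectrum is discrete, and $\Lambda_1>0$ denotes the smallest real part of an eigenvalue.

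Divide the sphere into two wells $W_\pm$ with equilibrium populations $N_\pm$, and set

$$
u=\frac{1_{W_+}-N_+}{\sqrt\eta},\qquad \eta=N_+N_-,\qquad \|u\|=1 .\tag{3}
$$

Let $Q$ subtract from a function its equilibrium mean in each well. For functions with zero mean, $Qg=g-u\langle u,g\rangle$. The intrawell time $\tau_w$ is any number such that

$$
\|Qg\|^2\le\tau_w\,{\cal E}(g)\quad\text{for all }g.\tag{4}
$$

One can take the longer of the relaxation times of the two wells, calculated *without precession* and with a reflecting wall between them. A rough upper estimate of this time is also admissible.

A weak alternating field $\delta\xi\propto e^{-i\omega t}$ along any axis $z$ changes eq. (1) to $\partial_tq=-L(q-m\,\delta\xi)$, where $m=n_z-\langle n_z\rangle$. Hence $q=(m+i\omega L^{-1}m+\ldots)\delta\xi$, and the IRT-$N$ of ref. [8] is

$$
\tau_{{\rm int},N}=\frac{\langle u,L^{-1}m\rangle}{\langle u,m\rangle}.\tag{5}
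$$

Now replace $m$ by $u$, that is, let the probing field couple to the population itself. The coefficients of the low-frequency expansion become the moments of the correlation function $C(t)=\langle u,e^{-Lt}u\rangle$. They define the times

$$
\tau^{(k)}=\frac{M_k}{M_{k-1}},\qquad M_k=\langle u,L^{-k}u\rangle=\int_0^\infty\frac{t^{k-1}C(t)}{(k-1)!}\,dt,\qquad M_0=1 .\tag{6}
$$

The first of them, $\tau\equiv\tau^{(1)}>0$, is the area under $C(t)$. Each further one requires the solution of one more linear equation with the same operator.

Three results will be derived. First, for every potential, every damping and every division into wells,

$$
-4\tau_w\le\Lambda_1^{-1}-\tau\le2\tau_w .\tag{7}
$$

If $\tau>4\tau_w$, then $\Lambda_1$ is a simple real eigenvalue, and

$$
\frac{\tau+\sqrt{\tau^2-4\tau\tau_w}}{2}\le\frac1{\Lambda_1}\le\tau+\tau_w .\tag{8}
$$

Second, if $\tau>4\tau_w$, then for every $k\ge1$

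$$
\big|\Lambda_1\tau^{(k)}-1\big|\le\theta^k\,\frac{1+\theta}{1-\theta^k},\qquad
\theta\equiv\frac{\Lambda_1\tau_w}{1-\Lambda_1\tau_w}\le\frac{\tau_w}{\tau-3\tau_w}<1 .\tag{9}
$$

Third, if the mean values $B_\pm$ of $n_z$ in the two wells are different, then

$$
|\tau_{{\rm int},N}-\tau|\le\frac{2\tau_w}{|B_+-B_-|}\left[1+2\ln\left(1+\frac{\tau}{2\eta\tau_w}\right)\right].\tag{10}
$$

The depletion of the shallow well, $\eta\to0$, enters only through the logarithm.

Let us first show that there is at most one slow mode. Suppose that $\Lambda$ is an eigenvalue with ${\rm Re}\,\Lambda<1/(2\tau_w)$, and let $L^\dagger\phi=\bar\Lambda\phi$ with $\|\phi\|=1$. Equations (2) and (4) give

$$
1-|\langle u,\phi\rangle|^2=\|Q\phi\|^2\le\tau_w\,{\rm Re}\,\Lambda .\tag{11}
$$

Any $g$ orthogonal to $\phi$ therefore satisfies $|\langle u,g\rangle|^2\le\tau_w\,{\rm Re}\,\Lambda\,\|g\|^2$. Using eq. (4) again, one obtains

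$$
{\rm Re}\langle g,Lg\rangle\ge\kappa\|g\|^2\quad(g\perp\phi),\qquad \kappa\equiv\tau_w^{-1}-{\rm Re}\,\Lambda>\frac1{2\tau_w}.\tag{12}
$$

The subspace orthogonal to $\phi$ is invariant under $L$. It contains the eigenfunctions of all other eigenvalues, whose real parts are thus at least $\kappa$. If $\Lambda$ were algebraically multiple, this subspace would also contain an eigenfunction for $\Lambda$, in contradiction with eq. (12). Hence $\Lambda$ is simple. It is real because $\bar\Lambda$ is an eigenvalue too, and so $\Lambda=\Lambda_1$.

To locate this eigenvalue, consider

$$
\Theta(z)=\langle u,(L-zQ)^{-1}u\rangle,\qquad {\rm Re}\,z<\tau_w^{-1}.\tag{13}
$$

Its reciprocal is the memory function of the projection method [16]. By eqs. (2) and (4),

$$
{\rm Re}\langle g,(L-zQ)g\rangle\ge\min(1,\,1-\tau_w{\rm Re}\,z)\,{\cal E}(g).
$$

The inverse in eq. (13) therefore exists by the Lax-Milgram theorem and is analytic in $z$. Substituting $g=(L-zQ)^{-1}u$ shows that ${\rm Re}\,\Theta>0$ in the whole half-plane. On the real axis $\Theta$ is real, and $\Theta(0)=\tau$.

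Harnack's inequality for a half-plane states that the values of a positive harmonic function at distances $d'<d$ from the boundary, on the same normal, have a ratio between $d'/d$ and $d/d'$. Applied to ${\rm Re}\,\Theta$, it gives

$$
\tau(1-z\tau_w)\le\Theta(z)\le\frac{\tau}{1-z\tau_w},\qquad 0\le z<\tau_w^{-1}.\tag{14}
$$

The equation $L\psi=z\psi$ can be written as $(L-zQ)\psi=z\langle u,\psi\rangle u$. A point of the half-plane is thus an eigenvalue if and only if $z\Theta(z)=1$.

The upper bound in eq. (14) now shows that every real eigenvalue $z<\tau_w^{-1}$ obeys $1/z\le\tau+\tau_w$. Together with the uniqueness and reality of the slow mode, this gives $\Lambda_1^{-1}\le\max(2\tau_w,\tau+\tau_w)$.

Next let $\tau>4\tau_w$, and let $z_0<1/(2\tau_w)$ be the smaller root of $z\tau(1-z\tau_w)=1$. By the lower bound in eq. (14), $z\Theta(z)$ passes from $0$ at $z=0$ to at least $1$ at $z=z_0$. There is therefore an eigenvalue in $(0,z_0]$, and it must be $\Lambda_1$. Since $1/z_0$ is the left side of eq. (8), that equation is proved. Moreover $1/z_0\ge\tau-2\tau_w$, which gives the estimate of $\theta$ in eq. (9) and the lower bound in eq. (7). For $\tau\le4\tau_w$ the latter is trivial.

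Neither side of eq. (8) can be improved on the basis of eqs. (2) and (4). To see this, take $u=(1,0)$ and the two matrices defined by

$$
L=\begin{pmatrix}0&-\nu\\ \nu&\tau_w^{-1}\end{pmatrix},\quad\nu^2=\frac1{\tau\tau_w},
\qquad\text{and}\qquad
L^{-1}=\begin{pmatrix}\tau&b\\ b&\tau_w\end{pmatrix},\quad b^2<\tau\tau_w .\tag{15}
$$

Both satisfy ${\rm Re}\langle g,Lg\rangle\ge\|Qg\|^2/\tau_w$ and $\langle u,L^{-1}u\rangle=\tau$. The first is a damped oscillator and attains the lower bound. Its eigenvalues become complex for $\tau<4\tau_w$, so the threshold is also optimal in this class of operators. The second approaches the upper bound as $b^2\to\tau\tau_w$.

Let us turn to eq. (9). Choose real normalized eigenfunctions $\psi$ of $L$ and $\phi$ of $L^\dagger$ for the eigenvalue $\Lambda_1$, with $\alpha=\langle u,\psi\rangle>0$ and $\alpha'=\langle u,\phi\rangle>0$. Equation (11) holds for both functions. Hence $(1-\alpha^2)/\alpha^2\le\theta$, the same is true for $\alpha'$, and

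$$
s\equiv\langle\phi,\psi\rangle=\alpha\alpha'+\langle Q\phi,Q\psi\rangle\ge1-2\Lambda_1\tau_w>0 .
$$

Write $u=(\alpha'/s)\psi+g$, so that $g\perp\phi$. The functions $u$ and $g$ have the same component orthogonal to $\psi$, and $\langle\psi,g\rangle^2\le(1-s^2)\|g\|^2$. This gives $s^2\|g\|^2\le1-\alpha^2$. The function $e^{-Lt}g$ stays orthogonal to $\phi$, and by eq. (12) its norm is at most $e^{-\kappa t}\|g\|$. In the identity

$$
C(t)=Re^{-\Lambda_1t}+\langle u-\alpha'\phi,\,e^{-Lt}g\rangle,\qquad R=\alpha\alpha'/s,
$$

the last term is therefore at most $s^{-1}\sqrt{(1-\alpha^2)(1-\alpha'^2)}\,e^{-\kappa t}$ in modulus. One arrives at a description of the whole relaxation curve,

$$
C(t)=R\,[e^{-\Lambda_1t}+\rho(t)],\qquad|\rho(t)|\le\theta e^{-\kappa t}.\tag{16}
$$

Since $\Lambda_1/\kappa=\theta$, the moments are $M_k=R\Lambda_1^{-k}(1+\epsilon_k)$ with $|\epsilon_k|\le\theta^{k+1}$ for all $k\ge0$. Taking the ratio of consecutive moments proves eq. (9). For the oscillator in eq. (15) one has exactly $\rho(t)=-\theta e^{-\kappa t}$, so the leading term $\theta^k$ of eq. (9) is attained.

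The estimate (10) needs a different argument, since the denominator of eq. (5) is exponentially small in a bias field. Let $Y$ be the solution with zero mean of

$$
L^\dagger Y=1_{W_+}-N_+,\qquad\text{so that}\quad{\cal E}(Y)=\eta\tau .\tag{17}
$$

Inserting $m=(B_+-B_-)(1_{W_+}-N_+)+Qm$ into eq. (5) gives

$$
\tau_{{\rm int},N}-\tau=\frac{\langle Y,Qm\rangle}{\eta(B_+-B_-)},\qquad
|\langle Y,Qm\rangle|\le2\sum_\pm\int_{W_\pm}f_0|Y-y_\pm|\,d\Omega .\tag{18}
$$

Here $|Qm|\le2$ was used. The constants $y_\pm$ are arbitrary, because $Qm$ has zero mean in each well.

These integrals can be bounded by the truncation method for elliptic equations with integrable sources [17]. Let $w(y)\ge0$ be continuous with compact support, and let $G'=w$. Multiply eq. (17) by $f_0G(Y)$ and integrate. The precession term is a divergence and drops out. The right side equals $\eta$ times the difference of the means of $G(Y)$ in the two wells. Therefore

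$$
\int f_0\,w(Y)|\nabla Y|^2d\Omega\le\eta\int w(y)\,dy .\tag{19}
$$

For $\varepsilon>0$, take for $w$ the positive part of $(|y-y_\pm|+\varepsilon)^{-1}-(\tau/2+\varepsilon)^{-1}$. Adding ${\cal E}(Y)/(\tau/2+\varepsilon)$ to both sides of eq. (19), one finds

$$
\int\frac{f_0|\nabla Y|^2}{|Y-y_\pm|+\varepsilon}\,d\Omega\le2\eta\ln\left(1+\frac\tau{2\varepsilon}\right).\tag{20}
$$

The left side equals $4{\cal E}(g_\pm)$, where

$$
g_\pm={\rm sgn}(Y-y_\pm)\left[\sqrt{|Y-y_\pm|+\varepsilon}-\sqrt\varepsilon\right].
$$

By continuity, $y_\pm$ can be chosen so that $g_\pm$ has zero mean in $W_\pm$. Since $|Y-y_\pm|\le2g_\pm^2+\varepsilon$, eqs. (4) and (20) give

$$
\int_{W_\pm}f_0|Y-y_\pm|\,d\Omega\le\varepsilon N_\pm+\eta\tau_w\ln\left(1+\frac\tau{2\varepsilon}\right).
$$

With $\varepsilon=\eta\tau_w$, eq. (18) becomes eq. (10).

It remains to show that $\tau_w/\tau$ is exponentially small at low temperatures, however weak the damping. Put $v=\beta U$ with $U$ fixed and $\beta\to\infty$, and make the following assumptions.

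- The wells are fixed domains with Lipschitz boundaries.
- They contain no internal barriers: every nonempty set $\{U\le{\rm const}\}$ in the closure of a well is connected.
- On the dividing line $U\ge U_s$, where $U_s$ exceeds the minimum of $U$ in each well.

Let $\Delta U$ be the height of $U_s$ above the higher of the two minima. The uniaxial particle in a field of any direction, below the switching field, satisfies these assumptions. The dividing line is then the separatrix loop around one minimum, or the ridge if the field is longitudinal. In what follows, $c$ and $K$ denote positive constants independent of $\beta$ and $a$.

An upper bound on $\tau_w$ follows from a chain argument like that of ref. [18]. In the closure of a well, choose a maximal set of points ${\bf n}_j$ at mutual distances at least $r=1/\beta$, with ${\bf n}_0$ at the minimum. Their number is $J\le K\beta^2$. The cells $D_j$, formed by the points of the well within distance $r$ of ${\bf n}_j$, cover the well and have areas of order $r^2$. Over distances of order $r$, the density $f_0$ changes by a bounded factor.

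Let $g_j$ be the unweighted mean of $g$ over $D_j$. The local Poincaré inequality in a Lipschitz domain gives

$$
\int_{D_j}|g-g_j|^2d\Omega\le Kr^2\int_{D_j'}|\nabla g|^2d\Omega,\qquad
|g_j-g_l|^2\le K\int_{D_j'}|\nabla g|^2d\Omega ,
$$

where $D_l$ is any cell whose centre is within $2r$ of ${\bf n}_j$. The cells $D_j'$ are enlarged by a fixed factor and have bounded overlap. As there are no internal barriers, $D_j$ is joined to $D_0$ by a chain of at most $J$ distinct neighbouring cells in which $U\le U({\bf n}_j)+Kr$. The Schwarz inequality along the chain gives $f_0({\bf n}_j)|g_j-g_0|^2\le KJ{\cal E}(g)$. Summing over the cells bounds the integral of $f_0|g-g_0|^2$ over the well by $K(r^2+r^2J^2){\cal E}(g)$. Thus $\tau_w=K\beta^2$ is admissible.

A lower bound on $\tau$ is obtained from a trial function conserved by the precession, as in ref. [19]. For such a function $g$, eq. (17) gives $\sqrt\eta\,\langle u,g\rangle=\int f_0\nabla Y\cdot\nabla g\,d\Omega$, and so $\tau\ge\langle u,g\rangle^2/{\cal E}(g)$ for every $a$. Take $g=\min\{1,\max[0,\beta(U_s-U)]\}$ in $W_+$ and $g=0$ in $W_-$. For large $\beta$,

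$$
\langle u,g\rangle\ge\tfrac12\sqrt\eta,\qquad
{\cal E}(g)\le K\beta^2e^{-\beta U_s}/Z,\qquad
\eta\ge c\beta^{-1}e^{-\beta(U_s-\Delta U)}/Z .
$$

The last estimate comes from integrating over discs of radius $\beta^{-1/2}$ around the minima. Hence $\tau\ge c\beta^{-3}e^{\beta\Delta U}$. Equations (8)–(10) now give, for large $\beta$ and *uniformly in $0<a<\infty$*,

$$
\big|\Lambda_1\tau^{(k)}-1\big|\le\big(K\beta^5e^{-\beta\Delta U}\big)^k,\qquad
\big|\Lambda_1\tau_{{\rm int},N}-1\big|\le K\beta^6e^{-\beta\Delta U}.\tag{21}
$$

The second bound assumes that $|B_+-B_-|$ stays away from zero. It uses $\ln(1/\eta)\le K\beta$ and the fact that $y\ln[1+1/(2\eta y)]$ increases with $y=\tau_w/\tau$. No attempt has been made to optimize the powers of $\beta$.

Finally, let us compare the different times for the model of ref. [8]. There $v=-\sigma(x^2+2hx)$ with $x=\cos\vartheta$ and $0\le h<1$, and the wells are divided at $x_m=-h$. As in that work, only axially symmetric functions are considered, and $f_0$ is normalized on $-1\le x\le1$. The operator $L$ is then self-adjoint. Its eigenvalues are real, so the spectral theorem and eq. (14) give $\tau\le\Lambda_1^{-1}\le\tau+\tau_w$ without any condition. Equation (17) is solved by quadratures:

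$$
Y'(x)=\frac{\int_{-1}^x(N_+-1_{W_+})f_0\,dx'}{(1-x^2)f_0},\qquad
\tau=\frac1\eta\int_{-1}^1(1-x^2)f_0Y'^2dx,\qquad
\tau^{(2)}=\frac{\|Y\|^2}{\eta\tau}.\tag{22}
$$

Here $\tau_w$ can be bounded explicitly. In a well of length $\ell=1\pm h$, put $y=|x-x_m|/\ell$, so that $1-x^2\ge\ell^2y(1-y)$. Let $p(y)\propto e^{\lambda y^2}$, with $\lambda=\sigma\ell^2$, be the normalized density in the well, and let $F=\int_0^yp$. The variance of $g$ in the well is at most $\big[\int\sqrt{F(1-F)}\,|dg/dy|\,dy\big]^2$. By the Schwarz inequality, one can take for $\tau_w$ the larger of the two values of

$$
I=\int_0^1\frac{F(1-F)}{y(1-y)p}\,dy .
$$

Define $D(\lambda)=\int_0^1e^{-\lambda(1-y^2)}dy$, which lies between $(1-e^{-2\lambda})/(2\lambda)$ and $(1-e^{-\lambda})/\lambda$. Then $F/(yp)=D(\lambda y^2)\le1$ and $1-F\le(1-y)/D(\lambda)$. The integrand of $I$ is therefore at most $1/(1-y)$, and also at most $D(\lambda y^2)/D(\lambda)\le2/y^2$. Splitting the integral at $y=2/3$ gives $I\le1+\ln3$. Thus, for all $\sigma\ge0$ and $0\le h<1$,

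$$
0\le\Lambda_1^{-1}-\tau\le1+\ln3 ,\tag{23}
$$

which in ordinary units is less than $4.2\,\tau_N$.

To see that $\tau^{(2)}$ really improves on the IRT-$N$, take $h=0$ and $\sigma\gg1$, so that $y=x$ in $W_+$. Equations (18) and (22) become

$$
\tau=\int_0^1\frac{(1-F)^2}{(1-x^2)p}\,dx,\qquad
\tau_{{\rm int},N}-\tau=\frac1{B_+}\int_0^1\frac{1-F}{(1-x^2)p}\left[\int_0^x(B_+-x')p\,dx'\right]dx .\tag{24}
$$

The bracket is nonnegative. For large $\sigma$ one has $B_+\ge3/4$, so for $x\le1/2$ the bracket is at least $F/4$, while $1-F\ge1/2$. For $x\ge\sigma^{-1/2}$ one also has $F/p=xD(\sigma x^2)\ge1/(3\sigma x)$. It follows that

$$
\tau\ge c\,\sigma^{-3/2}e^\sigma,\qquad \tau_{{\rm int},N}-\tau\ge\frac{\ln(\sigma/4)}{48\,\sigma}.\tag{25}
$$

A sharper value of $\tau_w$ follows from Muckenhoupt's criterion [20], applied on the two sides of $x_0=1-1/\sigma$. According to it, one can take for $\tau_w$ four times the larger of

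$$
\sup_{x<x_0}F(x)\int_x^{x_0}\frac{dx'}{(1-x'^2)p(x')},\qquad
\sup_{x>x_0}[1-F(x)]\int_{x_0}^x\frac{dx'}{(1-x'^2)p(x')} .
$$

In the first expression, $F/p\le\min[x,1/(\sigma x)]\le\sigma^{-1/2}$. The remaining factor is $\int_x^{x_0}e^{-\sigma(x'^2-x^2)}(1-x'^2)^{-1}dx'$. For $x\le1/2$ it is at most $K\sigma^{-1/2}$, as one sees by splitting at $x'=3/4$. For $x\ge1/2$ it is at most $\sigma\int_x^\infty e^{-\sigma(x'-x)}dx'=1$. In the second expression $p$ varies by at most a factor $e^2$, which gives the bound $e^2(1-x)\ln[1/(\sigma(1-x))]\le e/\sigma$.

Hence $\tau_w=K/\sigma$ is admissible. Combining this with eqs. (8), (9) and (25), one obtains for large $\sigma$

$$
\tau_{{\rm int},N}-\Lambda_1^{-1}\ge c\,\frac{\ln\sigma}{\sigma},\qquad
\big|\tau^{(2)}-\Lambda_1^{-1}\big|\le K\sigma^{-1/2}e^{-\sigma}.\tag{26}
$$

The gain is a high-barrier effect. At $\sigma=0$ the IRT-$N$ is exact, since $x$ is then an eigenfunction.

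In summary, the lowest eigenvalue of Brown's equation has been enclosed by the population correlation time and an intrawell time, for arbitrary anisotropy, field, temperature and damping. At low temperatures the IRT-$N$ has an exponentially small relative error, uniformly in the damping. The time $\tau^{(2)}$ doubles the exponent of this error at the cost of one more step of the low-frequency expansion.

The derivation of eqs. (7)–(10) uses only the structure of the drift in eq. (1) and the inequality (4), so it applies equally to finitely many interacting classical spins. With more than two wells the bounds remain valid, but $\tau_w$ then includes the exchange between the wells that have been grouped together. Inertial mechanical particles are not covered, since their diffusion acts on the velocity alone and eq. (4) fails.

---

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] W. F. Brown, Jr., Phys. Rev. **130**, 1677 (1963).

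[3] W. T. Coffey and Yu. P. Kalmykov, J. Appl. Phys. **112**, 121301 (2012).

[4] A. Szabo, J. Chem. Phys. **72**, 4620 (1980).

[5] D. A. Garanin, V. V. Ishchenko and L. V. Panina, Theor. Math. Phys. **82**, 169 (1990).

[6] W. T. Coffey, D. S. F. Crothers, Yu. P. Kalmykov and J. T. Waldron, Phys. Rev. B **51**, 15947 (1995).

[7] D. A. Garanin, Phys. Rev. E **54**, 3250 (1996).

[8] D. A. Garanin, Europhys. Lett. **48**, 486 (1999).

[9] D. A. Garanin, E. C. Kennedy, D. S. F. Crothers and W. T. Coffey, Phys. Rev. E **60**, 6499 (1999).

[10] J. L. Skinner and P. G. Wolynes, J. Chem. Phys. **69**, 2143 (1978).

[11] W. Nadler and K. Schulten, J. Chem. Phys. **82**, 151 (1985).

[12] G. Temple, Proc. R. Soc. London A **119**, 276 (1928); T. Kato, J. Phys. Soc. Jpn. **4**, 334 (1949).

[13] D. J. Aldous and M. Brown, in *Stochastic Inequalities*, IMS Lecture Notes **22**, 1 (1992).

[14] A. Bianchi and A. Gaudillière, Stoch. Proc. Appl. **126**, 1622 (2016); arXiv:1103.1143.

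[15] D. Le Peutrec and L. Michel, Probab. Math. Phys. **1**, 3 (2020); arXiv:1907.09166.

[16] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[17] L. Boccardo and T. Gallouët, J. Funct. Anal. **87**, 149 (1989).

[18] R. Holley, S. Kusuoka and D. Stroock, J. Funct. Anal. **83**, 333 (1989).

[19] A. Dechant, J. Garnier-Brun and S. Sasa, Phys. Rev. Lett. **131**, 167101 (2023); arXiv:2303.13038.

[20] B. Muckenhoupt, Studia Math. **44**, 31 (1972).
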